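\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\raggedbottom

\title[Spectral zeta functions of self-similar fractals]{Meromorphic continuation and natural boundaries for spectral zeta functions of self-similar fractals}
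\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $K$ be any connected post-critically finite self-similar set with a regular harmonic structure, and let
$\zeta_{\mu}$ be the spectral zeta function of the Dirichlet Laplacian attached to a self-similar measure $\mu$.
We settle the question of whether such functions always continue meromorphically to the complex plane.
In the lattice case they do, with no assumption of symmetry or of spectral decimation.  In general they do not.
According to a finite combinatorial test, either $\zeta_{\mu}$ is meromorphic in $\C$ for every $\mu$, or for almost
every $\mu$ it has a natural boundary along an explicit vertical line.  The second alternative holds for the
Sierpi\'nski gasket, and also for the Bernoulli measures on the unit interval, where there are only countably many
exceptions.  The proofs start from the expansion of a spectral determinant over spanning forests, which Jorgenson,
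Karlsson and Smajlovi\'c recently used for metric graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the 1980s, Laplacians on self-similar sets have served in physics as models of transport in irregular media,
and in mathematics as a setting for analysis without a smooth structure.  The standard class is that of the
post-critically finite, or p.c.f., sets of Kigami \cite{Ki01}, which contains the interval and the Sierpi\'nski gasket.
Such a set $K$ is a union of $N$ copies $F_{1}(K),\dots,F_{N}(K)$ of itself which meet in finitely many points, and it
has a finite boundary $V_{0}$.  A Laplacian on $K$ is specified by an energy, with scaling factors
$r_{1},\dots,r_{N}\in(0,1)$, and by a self-similar measure, which we identify with its vector of weights in
$$
\Omega=\{\mu\in(0,1)^{N}:\ \mu_{1}+\cdots+\mu_{N}=1\}.
$$
Throughout, $K$ and the energy are fixed and $\gamma_{i}=r_{i}\mu_{i}$.  The Dirichlet eigenvalues
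$0<\lambda_{1}\leq\lambda_{2}\leq\cdots$ define the \emph{spectral zeta function}
$$
\zeta_{\mu}(s)=\sum_{j\geq 1}\lambda_{j}^{-s}.
$$
Kigami and Lapidus \cite{KL93} proved that $\lambda_{j}\asymp j^{1/d}$, where $d\in(0,1)$ solves
$\sum_{i}\gamma_{i}^{d}=1$, so the series converges for $\re s>d$.  One speaks of the \emph{lattice case} when the
numbers $\log\gamma_{i}$ are rational multiples of one another.

For a compact manifold or a compact metric graph the corresponding series continues meromorphically to $\C$.  Whether
this remains true on fractals has been investigated in \cite{Te07, DGV08} and is the subject of \cite{ST13}.  In
physics the continuation is needed to define quantities such as the vacuum energy, which is read at $s=-1/2$; see
\cite{Du12}.  To our knowledge, continuation to the whole plane has been proved only under hypotheses of spectral
decimation or of symmetry, and no p.c.f.\ Laplacian was known for which it fails.

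The answer depends on how the copies are glued.  Call the points of
$V^{\circ}=\bigcup_{i}F_{i}(V_{0})\setminus V_{0}$ the \emph{inner vertices}.  Each of them has finitely many addresses
in the alphabet $\{1,\dots,N\}$, and there is an integer $n$ such that all these addresses have the form
$\omega=u\tau^{\infty}=u\tau\tau\cdots$ with words $u$ and $\tau$ of length $n$.  The \emph{type} of $\omega$ is the vector
$\alpha\in\Z^{N}$ which counts the occurrences of each letter in $\tau$.  To a type we attach
$r_{\alpha}=\prod_{i}r_{i}^{\alpha_{i}}$ and $\gamma_{\alpha}=\prod_{i}\gamma_{i}^{\alpha_{i}}$, and then a \emph{period} and an
\emph{exponent},
\begin{equation}\label{eq:period-exponent}
T_{\alpha}=\log\frac{1}{\gamma_{\alpha}},\qquad a_{\alpha}=\frac{\log r_{\alpha}}{\log\gamma_{\alpha}}\in(0,1).
\end{equation}
Let $\mathcal{T}(v)$ be the set of types of the addresses of $v$, and let $a_{v}=\max_{\alpha\in\mathcal{T}(v)}a_{\alpha}$.
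Our first result is affirmative.

\begin{mainthm}\label{mthm:meromorphic}
Suppose that for each inner vertex $v$ the periods $T_{\alpha}$, $\alpha\in\mathcal{T}(v)$, have a common positive integer
multiple $T_{v}$.  This is always so in the lattice case.  Then $\zeta_{\mu}$ has the following properties.
\begin{enumerate}
\item It continues meromorphically to $\C$.
\item Each of its poles is a zero of $1-\sum_{i}\gamma_{i}^{s}$, or lies in $-B_{v}+(2\pi\ii/T_{v})\Z$ for some $v$, where $B_{v}$
is the additive semigroup generated by the numbers $a_{v}-a_{\alpha}\geq 0$, $\alpha\in\mathcal{T}(v)$.
\item It is regular at the origin, and $\displaystyle\zeta_{\mu}(0)=-\frac{1}{N-1}\sum_{v\in V^{\circ}}a_{v}$.
\end{enumerate}
\end{mainthm}

Our main result is that the continuation typically stops.  By a \emph{natural boundary} we mean a line such that the
function has no meromorphic continuation to any disc centred on it.

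\begin{mainthm}\label{mthm:boundary}
Suppose that some inner vertex has addresses of two different types.  There is a meagre set $X\subset\Omega$ of Lebesgue
measure zero, countable if $N=2$, with the following property.  For $\mu\notin X$ let
$$
b(\mu)=\min\{a_{v}-a_{\alpha}:\ v\in V^{\circ},\ \alpha\in\mathcal{T}(v),\ a_{\alpha}<a_{v}\}\in(0,1).
$$
Then $\zeta_{\mu}$ continues meromorphically to the half-plane $\re s>-b(\mu)$, and the line $\re s=-b(\mu)$ is a natural
boundary.
\end{mainthm}

Together the two theorems give a dichotomy.

\begin{maincorollary}\label{cor:dichotomy}
Exactly one of the following occurs.
\begin{enumerate}
\item Every inner vertex has a single type, and $\zeta_{\mu}$ is meromorphic in $\C$ for all $\mu\in\Omega$.
\item Some inner vertex has two types, and $\zeta_{\mu}$ has a natural boundary for almost all $\mu\in\Omega$, although it is
meromorphic in $\C$ for a dense set of $\mu$.
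\end{enumerate}
\end{maincorollary}

For example, the Sierpi\'nski gasket with its standard energy falls under (2), with $b(\mu)<1/2$.  So for almost every
self-similar measure on the gasket, the point $s=-1/2$ cannot be reached by analytic continuation.  Since $b(\mu)$ tends to
zero as $\mu$ approaches the uniform measure, no half-plane larger than $\re s>0$ serves for all p.c.f.\ Laplacians; see
Section~\ref{subsec:gasket}.  We do not determine the set $X$ explicitly.  In general it contains weights not covered by
Theorem~\ref{mthm:meromorphic}; see Section~\ref{subsec:other-intervals}.

\subsection{Further main results}

Both theorems come from a description of the entire function
$$
\Phi(x)=\prod_{j\geq 1}\Big(1+\frac{x}{\lambda_{j}}\Big)
$$
which is valid for every $\mu$.  Let $A^{\circ}(x)$ be the Dirichlet-to-Neumann matrix of the inner vertices, defined in
Section~\ref{subsec:DtN}.  Give the complete graph on $V^{\circ}$ the edge weights $w_{vv'}(x)=-A^{\circ}(x)_{vv'}$ and the vertex
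weights $p_{v}(x)=\sum_{v'}A^{\circ}(x)_{vv'}$.  Define the \emph{forest sum}
\begin{equation}\label{eq:forest-sum}
\Psi(x)=\sum_{F}\ \prod_{e\in F}w_{e}(x)\ \prod_{C\in F}\Big(\sum_{v\in C}p_{v}(x)\Big),
\end{equation}
in which $F$ is a spanning forest of this graph, $e$ an edge of $F$, and $C$ a component of $F$.

\begin{mainthm}\label{mthm:forest}
Let $\mu\in\Omega$ be arbitrary.
\begin{enumerate}
\item For $x\geq 0$, $\displaystyle\Phi(x)=\frac{\Psi(x)}{\Psi(0)}\prod_{i=1}^{N}\Phi(\gamma_{i}x)$.
\item For $d<\re s<1$,
$$
\Big(1-\sum_{i}\gamma_{i}^{s}\Big)\zeta_{\mu}(s)=\frac{s\sin\pi s}{\pi}\int_{0}^{\infty}\log\frac{\Psi(x)}{\Psi(0)}\;x^{-s-1}\,dx.
$$
\item There are positive continuous functions $P_{v,\alpha}$ of period $1$, and $\delta>0$, such that
$$
\Psi(x)=\big(1+O(e^{-x^{\delta}})\big)\prod_{v\in V^{\circ}}\ \sum_{\alpha\in\mathcal{T}(v)}x^{a_{\alpha}}\,
P_{v,\alpha}\Big(\frac{\log x}{T_{\alpha}}\Big)\qquad(x\rightarrow\infty).
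$$
\end{enumerate}
\end{mainthm}

\subsection{Our approach}\label{subsec:approach}

The plan is taken from the work of Jorgenson, Karlsson and Smajlovi\'c \cite{JKS26} on metric graphs.  They write the
Hadamard product over the spectrum as a product of one factor for each edge and of a Dirichlet-to-Neumann determinant of fixed
size.  That matrix is a weighted graph Laplacian plus a diagonal, so its determinant is a sum over spanning forests.
For large $x$ the edge weights die out, each vertex $v$ contributes $d_{v}\sqrt{x}$ with $d_{v}$ its degree, and the continuation
of the zeta function follows.

We treat $K$ as a graph whose edges are the copies $F_{i}(K)$.  The edge factors are then rescalings of $\Phi$ itself, and
the factorization becomes a functional equation.  Again only the forest without edges survives for large $x$.  The half-edges at a
vertex are now its addresses, and an address contributes $x^{a_{\alpha}}$ times a periodic function of $\log x$ in place of
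$\sqrt{x}$.  When two types $\alpha$ and $\beta$ meet, the logarithm of the sum of their contributions contains the quotient
$P_{v,\beta}/P_{v,\alpha}$.  Its frequencies lie in $2\pi(\Z/T_{\alpha}+\Z/T_{\beta})$, which is usually dense in $\R$, and each frequency
that actually occurs produces a singularity of $\zeta_{\mu}$.

The difficulty is to show that enough frequencies occur, since there is no formula for the periodic functions, and for Lebesgue
measure on the interval they are constant.  We do this in two steps.  When $\mu$ degenerates to a point mass, the periodic
functions converge to sawtooth functions, whose Fourier coefficients can be computed.  We then carry the non-vanishing of each
coefficient from the edge of $\Omega$ to almost all of $\Omega$.  We do not know that the coefficients are analytic in $\mu$,
because our estimates at a given $x$ allow only complex weights within $O(1/\log x)$ of the real ones.  However, the decay of the
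edge weights is fast enough to place them in Denjoy's quasi-analytic class, and this suffices.

\subsection{Comparison with known results}\label{subsec:comparison}

For fractals with spectral decimation, Teplyaev \cite{Te07} expressed the spectral zeta function through the dynamics of a
polynomial, and Derfel, Grabner and Vogl \cite{DGV08} continued it to $\C$.  Steinhurst and Teplyaev \cite{ST13} studied general
self-similar Laplacians.  They obtained a continuation past the abscissa of convergence, for p.c.f.\ sets from the renewal argument
of \cite{KL93}, which reaches $\re s>0$, and they formulated conjectures on the further continuation.  Kajino \cite{Ka14}
expanded the heat trace with an exponentially small remainder for the canonical Laplacians of nested fractals and of generalized
Sierpi\'nski carpets, which gives the continuation to $\C$ in those cases.  Theorem~\ref{mthm:meromorphic} removes the hypotheses
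of symmetry and decimation for p.c.f.\ sets.  We know of no earlier result of the kind of Theorem~\ref{mthm:boundary}.

Several ingredients have precedents.  The renormalization of Schur complements and of their determinants on self-similar lattices is
due to Sabot \cite{Sa03}, and Theorem~\ref{mthm:forest}(1) is a version of it for arbitrary weights.  Off-diagonal decay of the
resolvent was proved by Rogers \cite{Ro12}, and log-periodic behavior on the diagonal is familiar from the heat kernel
\cite{Ka13}.  We prove the forms of these facts that we use, because we need them uniformly in $\mu$.  The matrix-forest theorem
\cite{Ch82} is used as stated in \cite[Lemma~2.1]{JKS26}.  That rapid approximation by holomorphic functions forces
quasi-analyticity is a classical principle, going back to Bernstein and Beurling; see \cite{Ko88}.

\subsection{Outline of the paper}

Section~\ref{sec:sets} sets up the Dirichlet-to-Neumann matrices.  The three parts of Theorem~\ref{mthm:forest} are
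Proposition~\ref{prop:factorization}, Corollary~\ref{cor:mellin} and Proposition~\ref{prop:asymptotics}, and
Theorem~\ref{mthm:meromorphic} is deduced in Section~\ref{subsec:continuation}.  Section~\ref{sec:weights} proves
quasi-analyticity in the weights, Section~\ref{sec:degeneration} treats the degenerate measures, and Section~\ref{sec:boundary}
proves Theorem~\ref{mthm:boundary} and Corollary~\ref{cor:dichotomy}.  Section~\ref{sec:examples} contains examples.

\section{Self-similar sets}\label{sec:sets}

\subsection{Cells and addresses}

We follow \cite[Chapter~1]{Ki01}.  Let $K$ be a compact connected metrizable space with more than one point, let
$F_{1},\dots,F_{N}$ be continuous injections of $K$ into itself, and let $\Sigma$ be the space of sequences
$\omega=\omega_{1}\omega_{2}\cdots$ in the letters $1,\dots,N$.  We assume that there is a continuous surjection
$\Pi:\Sigma\rightarrow K$ with $\Pi(i\omega)=F_{i}(\Pi\omega)$.  The elements of $\Pi^{-1}(y)$ are the \emph{addresses} of $y$.  For a word
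$u=u_{1}\cdots u_{k}$ of length $|u|=k$, put $F_{u}=F_{u_{1}}\circ\cdots\circ F_{u_{k}}$ and $r_{u}=r_{u_{1}}\cdots r_{u_{k}}$, and define
$\mu_{u}$ and $\gamma_{u}$ in the same way.  The sets $K_{u}=F_{u}(K)$ are the \emph{cells} of level $k$, and their diameters tend to zero
uniformly as $k\rightarrow\infty$.

Let $\mathcal{C}=\Pi^{-1}\big(\bigcup_{i\neq j}K_{i}\cap K_{j}\big)$, and let $\mathcal{P}$ consist of the $\omega$ such that
$u\omega\in\mathcal{C}$ for some nonempty word $u$.  The p.c.f.\ condition is that $\mathcal{P}$ is finite.  Put $V_{0}=\Pi(\mathcal{P})$ and
$V_{k}=\bigcup_{|u|=k}F_{u}(V_{0})$, so that $V^{\circ}=V_{1}\setminus V_{0}$.  By \cite[Section~1.3]{Ki01}, the sets $V_{k}$ increase, and
$K_{u}\cap K_{u'}=F_{u}(V_{0})\cap F_{u'}(V_{0})$ for distinct words of equal length.  In particular $K_{u}\cap V_{|u|}=F_{u}(V_{0})$.

\begin{lem}\label{lem:addresses}
There is $n\geq 1$ such that every address of a point of $V_{1}$ has the form $u\tau^{\infty}$, with $|u|=|\tau|=n$ and
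$\tau^{\infty}\in\mathcal{P}$.  If $\tau^{\infty}\in\mathcal{P}$, then $\tau^{\infty}$ is the only address of the point
$q_{\tau}=\Pi(\tau^{\infty})\in V_{0}$.
\end{lem}

\begin{proof}
If $\Pi\omega=\Pi\omega'$ and $u\omega'\in\mathcal{C}$, then $u\omega\in\mathcal{C}$.  Hence $\Pi^{-1}(V_{0})=\mathcal{P}$.  Since
$K_{i}\cap V_{1}=F_{i}(V_{0})$, the addresses of the points of $V_{1}$ are the sequences $i\omega$ with $\omega\in\mathcal{P}$.  The finite set
$\mathcal{P}$ is mapped into itself by the shift, so these are eventually periodic, and any large common multiple $n$ of their
periods will do.  If $\omega$ is an address of $q_{\tau}$, then so is $\tau^{k}\omega$ for every $k$.  Two of these coincide, which forces
$\omega=\tau^{\infty}$.
\end{proof}

We fix such an $n$.  It follows that the cells of level $n$ containing a point $v\in V_{1}$ correspond bijectively to its addresses
$u\tau^{\infty}$, with $v=F_{u}(q_{\tau})$.

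\subsection{The Laplacian}

A \emph{regular harmonic structure} consists of numbers $r_{i}\in(0,1)$ and the energy $\E_{0}$ of a connected weighted graph on
$V_{0}$, such that the forms $\E_{k}(f)=\sum_{|u|=k}r_{u}^{-1}\E_{0}(f\circ F_{u})$ satisfy
$\E_{0}(\varphi)=\min\{\E_{1}(f):f|_{V_{0}}=\varphi\}$.  Then $\E_{k}(f)$ increases to a limit $\E(f)$, and $\F$ denotes the space of continuous
functions for which it is finite.  By construction $\E$ is lower semicontinuous under uniform convergence, and it does not increase
when $f$ is composed with a $1$-Lipschitz function.  We take from \cite[Chapter~3]{Ki01} that $\F$ is dense in $C(K)$, that $\F$
modulo constants is a Hilbert space under $\E$, and that $|f(y)-f(z)|^{2}\leq R\,\E(f)$ for all $y,z\in K$, with a constant $R$.
Applied to $f\circ F_{u}$, the last inequality gives
\begin{equation}\label{eq:osc}
|f(y)-f(z)|^{2}\leq R\,r_{u}\,\E(f)\qquad(y,z\in K_{u}).
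\end{equation}

The measure $\mu$ is the image under $\Pi$ of the product measure with weights $\mu_{i}$.  The $\lambda_{j}$ are the eigenvalues in
$L^{2}(\mu)$ of the form $\E$ on $\F_{0}=\{f\in\F:f|_{V_{0}}=0\}$.  For $x\geq 0$ put
$$
\q_{x}(f)=\E(f)+x\int_{K}f^{2}\,d\mu .
$$
With a constant $R'$ that does not depend on $\mu$, we have
\begin{equation}\label{eq:scaling}
\|f\|_{\infty}^{2}\leq R'\,\q_{1}(f),\qquad\qquad
\q_{x}(f)=\sum_{|u|=k}r_{u}^{-1}\,\q_{\gamma_{u}x}(f\circ F_{u}).
\end{equation}

\subsection{The Dirichlet-to-Neumann matrices}\label{subsec:DtN}

Define the symmetric matrix $A_{k}(x)$, indexed by $V_{k}$, by
$$
\varphi^{T}A_{k}(x)\varphi=\min\{\q_{x}(f):f\in\F,\ f|_{V_{k}}=\varphi\}.
$$
We write $M(x)=A_{0}(x)$, and $A^{\circ}(x)$ for the block of $A_{1}(x)$ indexed by $V^{\circ}$.  For $j\leq k$, the matrix $A_{j}$ is the
Schur complement of $A_{k}$ onto $V_{j}$.  The minimization can be done cell by cell, so
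\begin{equation}\label{eq:assembly}
\varphi^{T}A_{k}(x)\varphi=\sum_{|u|=k}r_{u}^{-1}\,(\varphi\circ F_{u})^{T}M(\gamma_{u}x)\,(\varphi\circ F_{u}).
\end{equation}
From now on $c$, $C$ and $\delta$ are positive constants which may change from line to line.  They, and all implied constants, are
uniform for $\mu$ in compact subsets of $\Omega$.  A function of $x$ is \emph{negligible} if it is $O(e^{-x^{\delta}})$ as
$x\rightarrow\infty$ for some such $\delta$.

\begin{lem}\label{lem:M}
\begin{enumerate}
\item $M(0)_{qq'}\leq M(x)_{qq'}\leq 0$ for $q\neq q'$, and the row sums of $M(x)$ are non-negative.  Thus $M(x)$ is a weighted graph
Laplacian plus a non-negative diagonal matrix.
\item If $q\in V_{0}$ and $f(q)=1$, then $\q_{x}(f)\geq M(x)_{qq}-M(0)_{qq}$.
\item $cx^{\delta}\leq M(x)_{qq}\leq Cx$ for $x\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_{q}^{x}$ be the unique minimizer of $\q_{x}$ with boundary values $1_{q}$.  Truncation shows that $0\leq h_{q}^{x}\leq 1$.  The
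number $\q_{x}(h_{q}^{x},g)$ depends only on the boundary values of $g$, for $x=0$ as well, and therefore
$$
M(x)_{qq'}=\q_{x}(h_{q}^{x},h_{q'}^{0})=M(0)_{qq'}+x\int_{K}h_{q}^{x}\,h_{q'}^{0}\,d\mu\qquad(q,q'\in V_{0}).
$$
Since $M(0)$ has zero row sums, this gives the first and last assertions of (1), and the upper bound in (3).  From
$\q_{x}(|f|)\leq\q_{x}(f)$ we get $|\varphi|^{T}M(x)|\varphi|\leq\varphi^{T}M(x)\varphi$, and $\varphi=1_{q}-1_{q'}$ gives $M(x)_{qq'}\leq 0$.

By (1), if $\varphi(q)=1$, then $\varphi^{T}M(x)\varphi$ is at least the sum of the row $q$, and this is at least $M(x)_{qq}-M(0)_{qq}$.  This
proves (2).

Finally let $f(q)=1$, and let $K_{u}$ be a cell of level $k$ containing $q$.  By \eqref{eq:osc}, either $Rr_{u}\E(f)\geq 1/4$ or
$f\geq 1/2$ on $K_{u}$.  Hence $4\q_{x}(f)\geq\min(R^{-1}r_{\max}^{-k},\,x\mu_{\min}^{k})$.  The largest $k$ with
$\mu_{\min}^{k}\geq x^{-1/2}$ gives the lower bound in (3).
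\end{proof}

\begin{lem}\label{lem:decay}
For fixed $j\leq k$, the off-diagonal entries of $A_{k}(x)$ are negligible, and so is $A_{j}(x)_{vv}-A_{k}(x)_{vv}$ for $v\in V_{j}$.
\end{lem}

\begin{proof}
Let $W(x)=\sup_{y\geq x}\max_{q\neq q'}|M(y)_{qq'}|$, which is non-increasing and, by Lemma~\ref{lem:M}(1), bounded.  Let $\rho\in(0,1)$ be a
lower bound for the $\gamma_{u}$ with $|u|=k$.  By \eqref{eq:assembly}, the off-diagonal entries of $A_{k}(x)$ are $O(W(\rho x))$, while for
large $x$ the diagonal entries are at least $cx^{\delta}$.  The block indexed by $V_{k}\setminus V_{j}$ therefore has an inverse of norm
$O(x^{-\delta})$, and the formula for the Schur complement gives
\begin{equation}\label{eq:schur-error}
A_{j}(x)_{vv'}=A_{k}(x)_{vv'}+O\big(x^{-\delta}W(\rho x)^{2}\big)\qquad(v,v'\in V_{j}).
\end{equation}
It remains to show that $W$ is negligible.  Take $j=0$, and $k$ so large that no cell of level $k$ contains two points of $V_{0}$.  Then
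$A_{k}(x)_{qq'}=0$ for distinct $q,q'\in V_{0}$, and \eqref{eq:schur-error} yields $W(x)\leq Cx^{-\delta}W(\rho x)^{2}$ for large $x$.  So there is
$x_{0}$ with $W(x_{0})\leq e^{-1}$ and $W(x)\leq W(\rho x)^{2}$ for $x\geq x_{0}$.  By induction $W(\rho^{-l}x_{0})\leq\exp(-2^{l})$ for all $l\geq 0$.
\end{proof}

\section{An exact forest expansion for \texorpdfstring{$\Phi$}{Phi}}\label{sec:forest}

The matrix $A^{\circ}(x)$ is the Laplacian with edge weights $w_{e}(x)$ plus $\diag(p_{v}(x))$.  The matrix-forest theorem
\cite[Lemma~2.1]{JKS26} states that the determinant of any such matrix is the sum \eqref{eq:forest-sum}.  Thus
$\Psi(x)=\det A^{\circ}(x)$.  This is positive for $x\geq 0$, because $\E$ is positive definite on $\F_{0}$.

\begin{prop}\label{prop:factorization}
For $x\geq 0$ we have $\Psi(0)\,\Phi(x)=\Psi(x)\prod_{i}\Phi(\gamma_{i}x)$.
\end{prop}

\begin{proof}
On the Hilbert space $(\F_{0},\E)$ define $G$ by $\E(Gf,g)=\int fg\,d\mu$.  Its eigenvalues are the $1/\lambda_{j}$, so it is of trace class
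since $d<1$, and $\Phi(x)=\det(I+xG)$.  The quadratic form of $I+xG$ is $\q_{x}$.

Let $\F_{1}\subset\F_{0}$ consist of the functions vanishing on $V_{1}$.  The map $f\mapsto(r_{i}^{-1/2}f\circ F_{i})_{i}$ is unitary from
$\F_{1}$ onto $\F_{0}^{N}$, and by \eqref{eq:scaling} it carries the compression of $G$ to $\bigoplus_{i}\gamma_{i}G$.  So the compression of
$I+xG$ to $\F_{1}$ has determinant $\prod_{i}\Phi(\gamma_{i}x)$.  An element of the orthogonal complement of $\F_{1}$ is determined by its
values $\varphi$ on $V^{\circ}$, and its squared norm is $\varphi^{T}A^{\circ}(0)\varphi$.  On this finite-dimensional space the Schur complement of
$I+xG$ has the quadratic form $\varphi^{T}A^{\circ}(x)\varphi$, hence the determinant $\Psi(x)/\Psi(0)$.  The block triangular factorization of
$I+xG$, whose off-diagonal blocks have finite rank, shows that $\Phi(x)$ is the product of these two determinants.
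\end{proof}

\begin{corollary}\label{cor:mellin}
The identity of Theorem~\ref{mthm:forest}(2) holds for $d<\re s<1$.
\end{corollary}

\begin{proof}
We have $\int_{0}^{\infty}\log(1+x/\lambda)\,x^{-s-1}dx=\pi\lambda^{-s}/(s\sin\pi s)$.  Summing over the eigenvalues, with absolute convergence,
$$
\int_{0}^{\infty}\log\Phi(\gamma x)\,x^{-s-1}\,dx=\frac{\pi\gamma^{s}}{s\sin\pi s}\,\zeta_{\mu}(s)\qquad(\gamma>0).
$$
Now take logarithms in Proposition~\ref{prop:factorization}.
\end{proof}

By Proposition~\ref{prop:factorization}, $\log(\Psi(x)/\Psi(0))=O(x)$ at the origin, so the integral over $(0,1)$ is holomorphic for
$\re s<1$.  Consequently, within this half-plane, $\zeta_{\mu}$ continues meromorphically to exactly the same domains as
\begin{equation}\label{eq:Xi}
\Xi(s)=\int_{1}^{\infty}\log\Psi(x)\,x^{-s-1}\,dx .
\end{equation}

\section{Asymptotics of the forest sum and meromorphic continuation}\label{sec:asymptotics}

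\subsection{The contribution of one address}

Let $|\tau|=n$ and $\tau^{\infty}\in\mathcal{P}$, and write $q=q_{\tau}$.  For $x>0$ and $k\geq 0$ put
$$
m_{\tau,k}(x)=r_{\tau}^{k}\,M(\gamma_{\tau}^{-k}x)_{qq}.
$$

\begin{lem}\label{lem:m}
The functions $m_{\tau,k}$ decrease with $k$ to a limit $m_{\tau}$ with the following properties.
\begin{enumerate}
\item $m_{\tau}(\gamma_{\tau}x)=r_{\tau}m_{\tau}(x)$, and $M(x)_{qq}-m_{\tau}(x)$ is negligible.
\item $0\leq m_{\tau,k}(x)-m_{\tau}(x)\leq r_{\tau}^{k}M(0)_{qq}$ for all $x>0$ and all $\mu\in\Omega$.
\item $m_{\tau}$ is positive, continuous and non-decreasing, and $m_{\tau}(1)\geq 1/R'$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:addresses}, $K_{\tau}$ is the only cell of level $n$ containing $q$, so $A_{n}(x)_{qq}=r_{\tau}^{-1}M(\gamma_{\tau}x)_{qq}$.  The
difference $e(x)=A_{n}(x)_{qq}-M(x)_{qq}$ is non-negative by the definition of $A_{n}$, and negligible by Lemma~\ref{lem:decay}.  Since
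$m_{\tau,k-1}(x)-m_{\tau,k}(x)=r_{\tau}^{k}e(\gamma_{\tau}^{-k}x)$, the sequence decreases, and summing over $k$ proves the second half of (1).  The
first half is clear from the definition.

If $f(q)=1$, then keeping one term of the sum in \eqref{eq:scaling} gives $r_{\tau}^{k}\,\q_{\gamma_{\tau}^{-k}x}(f)\geq\q_{x}(g)$, where
$g=f\circ F_{\tau^{k}}$ also satisfies $g(q)=1$.  By Lemma~\ref{lem:M}(2) and \eqref{eq:scaling}, it follows that
$m_{\tau}(x)\geq M(x)_{qq}-M(0)_{qq}$ and $m_{\tau}(1)\geq 1/R'$.  The first inequality is (2) for $k=0$, and rescaling gives it for all $k$.
Each $m_{\tau,k}$ is a minimum of non-decreasing affine functions of $x$, so it is non-decreasing and continuous on $(0,\infty)$.  By (2)
the same holds for $m_{\tau}$, which is then positive by (1).
\end{proof}

For $v\in V_{1}$ and $\alpha\in\mathcal{T}(v)$ we now define
\begin{equation}\label{eq:P}
P_{\tau}(t)=r_{\tau}^{t}\,m_{\tau}(\gamma_{\tau}^{-t}),\qquad\qquad
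P_{v,\alpha}(t)=r_{\alpha}^{t}\sum_{u\tau^{\infty}}r_{u}^{-1}\,m_{\tau}(\gamma_{u}\gamma_{\alpha}^{-t}),
\end{equation}
the sum being over the addresses of $v$ of type $\alpha$.  For these $r_{\tau}=r_{\alpha}$ and $\gamma_{\tau}=\gamma_{\alpha}$.  So by Lemma~\ref{lem:m}
both functions are positive and continuous, and have period $1$.

\begin{prop}\label{prop:asymptotics}
The formula of Theorem~\ref{mthm:forest}(3) holds with the functions \eqref{eq:P}.
\end{prop}

\begin{proof}
Write $\simeq$ for equality up to a negligible term.  By Lemma~\ref{lem:decay}, \eqref{eq:assembly} and Lemma~\ref{lem:m}(1), summing over all
the addresses of $v$,
$$
p_{v}(x)\simeq A_{n}(x)_{vv}=\sum_{u\tau^{\infty}}r_{u}^{-1}M(\gamma_{u}x)_{q_{\tau}q_{\tau}}
\simeq\sum_{u\tau^{\infty}}r_{u}^{-1}m_{\tau}(\gamma_{u}x)
=\sum_{\alpha\in\mathcal{T}(v)}x^{a_{\alpha}}P_{v,\alpha}\Big(\frac{\log x}{T_{\alpha}}\Big).
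$$
In the last step we used that $x=\gamma_{\alpha}^{-t}$ means $t=\log x/T_{\alpha}$ and $x^{a_{\alpha}}=r_{\alpha}^{-t}$.  In particular
$1\leq p_{v}(x)\leq x$ for large $x$.  The edge weights are negligible by Lemma~\ref{lem:decay}, and hence so is the term in
\eqref{eq:forest-sum} of every forest with at least one edge.  The remaining forest contributes $\prod_{v}p_{v}(x)$.
\end{proof}

\subsection{The commensurable case}\label{subsec:continuation}

If $H$ is continuous with period $T$, then summing a geometric series gives
\begin{equation}\label{eq:periodic}
\int_{1}^{\infty}x^{-b}H(\log x)\,x^{-s-1}\,dx=\frac{1}{1-e^{-(s+b)T}}\int_{0}^{T}e^{-(s+b)t}H(t)\,dt .
\end{equation}
The right-hand side is meromorphic in $\C$, with at most simple poles, all in $-b+(2\pi\ii/T)\Z$.

\begin{proof}[Proof of Theorem~\ref{mthm:meromorphic}]
In the factor of $v$ in Theorem~\ref{mthm:forest}(3), the terms with the largest exponent add up to $x^{a_{v}}$ times a positive continuous
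function of $\log x$ of period $T_{v}$.  Divide by this sum and expand the logarithm.  For every $L>0$ we obtain
$$
\log\Psi(x)=\sum_{v\in V^{\circ}}\Big(a_{v}\log x+\sum_{b\in B_{v},\ b<L}x^{-b}H_{v,b}(\log x)\Big)+O(x^{-L}),
$$
where the sums are finite and each $H_{v,b}$ is continuous with period $T_{v}$.  In \eqref{eq:Xi} the remainder contributes a function
holomorphic for $\re s>-L$, the term $a_{v}\log x$ contributes $a_{v}/s^{2}$, and the other terms are covered by \eqref{eq:periodic}.  With
Corollary~\ref{cor:mellin}, this proves (1) and (2).  Near the origin $\Xi(s)=s^{-2}\sum_{v}a_{v}+O(|s|^{-1})$, while
$s\sin(\pi s)/\pi\sim s^{2}$ and $1-\sum_{i}\gamma_{i}^{s}\rightarrow 1-N$.  This proves (3).
\end{proof}

\section{Quasi-analytic dependence on the weights}\label{sec:weights}

\subsection{A class of functions}

Let $\D$ be the class of functions $f:[0,1]\rightarrow\C$ for which there are $c,C>0$ and, for all large $k$, holomorphic functions $f_{k}$ on
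the complex $(c/k)$-neighborhood of $[0,1]$, such that
$$
|f_{k}|\leq C\ \text{ on this neighborhood},\qquad |f-f_{k}|\leq C\exp(-e^{ck})\ \text{ on }[0,1].
$$
Clearly $\D$ is an algebra containing the real-analytic functions.

\begin{lem}\label{lem:denjoy}
Let $f\in\D$.
\begin{enumerate}
\item If $|f|\geq c_{0}>0$, then $1/f\in\D$, with constants depending only on $c_{0}$ and those of $f$.
\item If $f$ is not identically zero, then it has finitely many zeros.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $|f_{k}|\geq c_{0}/2$ on $[0,1]$ for large $k$, and $f_{k}'=O(k)$ on the $(c/2k)$-neighborhood by Cauchy's estimate.  So
$|f_{k}|\geq c_{0}/4$ on the $(c'/k)$-neighborhood for a suitable $c'>0$, and the functions $1/f_{k}$ approximate $1/f$ as required.

For (2), let $g_{k}=f_{k}-f_{k-1}$, and consider the disc of radius $c/k$ about a point $\theta\in[0,1]$.  For large $k$ one of its radii lies
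in $[0,1]$.  Apply the two-constants theorem in the disc slit along this radius.  The harmonic measure of the slit is bounded below by an
absolute constant on the concentric disc of half the size, so there $|g_{k}|\leq 2C\exp(-\eta e^{ck})$, with $\eta>0$ independent of $k$ and
$\theta$.  Cauchy's estimate gives
$$
|g_{k}^{(j)}(\theta)|\leq 2C\,j!\,(2k/c)^{j}\exp(-\eta e^{ck}).
$$
There is $C_{1}$ such that $\eta e^{ck}\geq(j+1)k$, and hence $k^{j}\exp(-\eta e^{ck})\leq e^{-k}$, whenever $k\geq C_{1}\log(j+2)$.  Splitting the
sum over $k$ at this point, we find that $f$ is smooth and that
$$
|f^{(j)}|\leq\big(C_{2}\,j\log(j+2)\big)^{j}\qquad(j\geq 1).
$$
The Denjoy--Carleman theorem \cite[Theorem~1.3.8]{Ho83} states that if $|f^{(j)}|\leq L_{j}^{j}$ on an interval, with $L_{j}$ increasing and
$\sum_{j}1/L_{j}=\infty$, and if $f$ vanishes to infinite order at one point, then $f=0$.  It applies here, and a smooth function vanishes to
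infinite order at any accumulation point of its zeros.
\end{proof}

\subsection{Complex weights}

We now display the dependence on $\mu$ by writing $M(x;\mu)$.

\begin{lem}\label{lem:complex}
Let $J\subset\Omega$ be compact.  There is $c>0$ such that, for $\mu^{0}\in J$ and $x^{0}\geq 2$, the function $M(x;\mu)_{qq}$ extends holomorphically to
the set of complex $(x,\mu)$ with
$$
|x-x^{0}|<cx^{0},\qquad |\mu-\mu^{0}|<\frac{c}{\log x^{0}},\qquad \sum_{i}\mu_{i}=1,
$$
and there $|M(x;\mu)_{qq}|\leq 2M(x^{0};\mu^{0})_{qq}$.  These extensions agree where they overlap.
\end{lem}

\begin{proof}
We complexify $\F$ and give it the norm $\|f\|^{2}=\E(f)+x^{0}\int|f|^{2}d\mu^{0}$.  Fix $y\in K$, and for complex weights with sum $1$ define
the sesquilinear forms
$$
I_{k}^{\mu}(f,g)=\sum_{|u|=k}\mu_{u}\,(f\bar g)(F_{u}y).
$$
By \eqref{eq:osc} and \eqref{eq:scaling}, the oscillation of $f\bar g$ on $K_{u}$ is at most $Cr_{u}^{1/2}\|f\|\|g\|$.  On a complex neighborhood
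of $J$ we have $\sum_{i}|\mu_{i}|r_{i}^{1/2}\leq\vartheta$ for some $\vartheta<1$.  Since
$$
(I_{k+1}^{\mu}-I_{k}^{\mu})(f,g)=\sum_{|u|=k}\mu_{u}\sum_{i}\mu_{i}\big((f\bar g)(F_{ui}y)-(f\bar g)(F_{u}y)\big),
$$
this form has norm at most $C\vartheta^{k}$.  So $I_{k}^{\mu}$ converges in norm to a form $I^{\mu}$, which is holomorphic in $\mu$ and equals
$\int f\bar g\,d\mu$ for real weights.

Put $\eta=1/10$, and choose $k\leq C\log x^{0}$ such that $x^{0}\|I^{\mu}-I_{k}^{\mu}\|\leq\eta$ throughout this neighborhood.  If $c$ is small
enough, then $|x|\leq 2x^{0}$ and $|x\mu_{u}-x^{0}\mu_{u}^{0}|\leq\eta\,x^{0}\mu_{u}^{0}$ for all words of length $k$.  As
$x^{0}I_{k}^{\mu^{0}}(f,f)\leq(1+\eta)\|f\|^{2}$, the Cauchy--Schwarz inequality gives $\|xI_{k}^{\mu}-x^{0}I_{k}^{\mu^{0}}\|\leq 2\eta$.  Altogether
$\|xI^{\mu}-x^{0}I^{\mu^{0}}\|\leq 5\eta=1/2$.

Thus the form $\q=\E+xI^{\mu}$ differs from the inner product by a form of norm at most $1/2$.  So there is a unique $f$ with boundary values
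$1_{q}$ and $\q(f,\F_{0})=0$, and we define $M(x;\mu)_{qq}=\q(f,f)$.  This does not depend on $(x^{0},\mu^{0})$, and for real parameters it is the
original definition.  The minimizer $h$ for $(x^{0},\mu^{0})$ is orthogonal to $\F_{0}$.  If $I+B$ represents $\q$ on $\C h\oplus\F_{0}$, then
$$
M(x;\mu)_{qq}=\|h\|^{2}\big(1+B_{11}-B_{12}(I+B_{22})^{-1}B_{21}\big).
$$
This is holomorphic, and of modulus at most $2\|h\|^{2}=2M(x^{0};\mu^{0})_{qq}$ because $\|B\|\leq 1/2$.
\end{proof}

\subsection{The Fourier coefficients}

For a function $P$ of period $1$, write $P[j]=\int_{0}^{1}P(t)e^{-2\pi\ii jt}dt$.  Call a subset of $\Omega$ \emph{thin} if it is relatively
closed and of measure zero, and in addition discrete when $N=2$.

\begin{prop}\label{prop:thin}
Let $Y(\mu)$ be a polynomial in finitely many of the numbers $P_{\tau}[j]$, $P_{v,\alpha}[j]$ and $(1/P_{v,\alpha})[j]$, whose coefficients are
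real-analytic functions from $\Omega$ to $\C$.  If $Y$ is not identically zero, then its zero set is thin.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:m}(2) and~\ref{lem:complex}, $m_{\tau}$ is jointly continuous in $(x,\mu)$.  So $Y$ is continuous, and the $P_{v,\alpha}$ are bounded
away from zero locally uniformly in $\mu$.

Let $\mu(\theta)$, $0\leq\theta\leq 1$, be a line segment in $\Omega$.  Let $u$ be a fixed word, possibly empty, and $0\leq t\leq 1$.  We claim that
$f(\theta)=m_{\tau}(\gamma_{u}\gamma_{\tau}^{-t})$, evaluated at the weights $\mu(\theta)$, lies in $\D$ with constants independent of $t$.  Take
$$
f_{k}(\theta)=r_{\tau}^{k}\,M\big(x_{k}(\theta);\mu(\theta)\big)_{q_{\tau}q_{\tau}},\qquad x_{k}(\theta)=\gamma_{u}\gamma_{\tau}^{-t-k}.
$$
For $\theta^{0}\in[0,1]$ and large $k$ we have $ck\leq\log x_{k}(\theta^{0})\leq Ck$, and
$|\log x_{k}(\theta)-\log x_{k}(\theta^{0})|\leq Ck|\theta-\theta^{0}|$ for nearby complex $\theta$.  By Lemma~\ref{lem:complex}, $f_{k}$ is therefore
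holomorphic for $|\theta-\theta^{0}|<c'/k$, and bounded there by $2f_{k}(\theta^{0})$, which is bounded by Lemma~\ref{lem:m}(2).  On $[0,1]$ we have
$f_{k}-f=r_{\tau}^{k}\big(M(x_{k})_{q_{\tau}q_{\tau}}-m_{\tau}(x_{k})\big)$, which is $O(\exp(-e^{c\delta k}))$ by Lemma~\ref{lem:m}(1).  This proves the claim.

By \eqref{eq:P} and Lemma~\ref{lem:denjoy}(1), the same holds for $P_{\tau}(t)$, $P_{v,\alpha}(t)$ and $1/P_{v,\alpha}(t)$.  The approximants are continuous
in $t$, and integrating them shows that the Fourier coefficients lie in $\D$.  Hence $Y(\mu(\theta))\in\D$.  Now let $Y(\mu^{*})\neq 0$.  By
Lemma~\ref{lem:denjoy}(2), $Y$ has finitely many zeros on each compact segment issuing from $\mu^{*}$.  Integration in polar coordinates about
$\mu^{*}$ shows that the zero set has measure zero, and for $N=2$ it is discrete.
\end{proof}

\section{Degeneration of the measure}\label{sec:degeneration}

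Fix a letter $o$.  In this section the weights are
$$
\mu_{i}=\eps\quad(i\neq o),\qquad \mu_{o}=1-(N-1)\eps,
$$
and all limits are taken as $\eps\rightarrow 0$.  Let $\kappa(u)$ be the number of letters of a word $u$ other than $o$, so that
$\gamma_{u}\sim r_{u}\eps^{\kappa(u)}$.  We first show that $m_{\tau}$ becomes a step function of $\log x/\log(1/\eps)$.

\begin{lem}\label{lem:steps}
Let $|\tau|=n$, $\tau^{\infty}\in\mathcal{P}$ and $\kappa(\tau)\geq 1$.  There are numbers $g_{\tau}(l)>0$, $l\in\Z$, such that
$m_{\tau}(x_{\eps})\rightarrow g_{\tau}(l)$ whenever $\eps^{l}x_{\eps}\rightarrow\infty$ and $\eps^{l+1}x_{\eps}\rightarrow 0$.
\end{lem}

\begin{proof}
Let $q=q_{\tau}$, and suppose first that $l\geq 0$.  The set $\Sigma_{l}$ of sequences with at most $l$ letters other than $o$ is compact, and by
Lemma~\ref{lem:addresses} its image $Z_{l}=\Pi(\Sigma_{l})$ does not contain $q$.  Let $C_{l}$ be the infimum of $\E(f)$ over the $f\in\F$ which have
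boundary values $1_{q}$ and vanish on $Z_{l}$.  Such functions exist, by the density of $\F$ and truncation.  We claim that
$M(x_{\eps})_{qq}\rightarrow C_{l}$.

Let $f$ be such a function, let $\omega\notin\Sigma_{l}$, and let $j$ be the position of the $(l+1)$-st letter of $\omega$ other than $o$.  The cell
of $\omega_{1}\cdots\omega_{j-1}$ meets $Z_{l}$, so $f(\Pi\omega)^{2}\leq R\,r_{\max}^{j-1}\E(f)$ by \eqref{eq:osc}.  Therefore
$$
\int_{K}f^{2}d\mu\leq R\,\E(f)\sum_{j>l}\binom{j-1}{l}(N\eps)^{l+1}r_{\max}^{j-1},
$$
which is a fixed multiple of $\eps^{l+1}$.  Hence $\limsup M(x_{\eps})_{qq}\leq C_{l}$.

Conversely, let $f_{\eps}$ be the minimizers defining $M(x_{\eps})_{qq}$.  They take values in $[0,1]$ and have bounded energy.  By \eqref{eq:osc} and
the Arzel\`a--Ascoli theorem on $\Sigma$, any sequence of them has a subsequence converging uniformly to some $f$.  If $u$ is an initial word of
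some $\omega\in\Sigma_{l}$, then $x_{\eps}\mu_{u}\rightarrow\infty$ while $x_{\eps}\mu_{u}\min_{K_{u}}f_{\eps}^{2}$ stays bounded.  So $f$ has a zero in each
such $K_{u}$, and it vanishes on $Z_{l}$.  Lower semicontinuity gives $\liminf M(x_{\eps})_{qq}\geq C_{l}$, and the claim follows.

Now let $l\in\Z$.  By the claim, $m_{\tau,k}(x_{\eps})\rightarrow r_{\tau}^{k}C_{l+k\kappa(\tau)}$ for every large $k$.  The convergence
$m_{\tau,k}\rightarrow m_{\tau}$ is uniform in $x$ and $\mu$ by Lemma~\ref{lem:m}(2), so the limits may be interchanged.  The resulting number
$g_{\tau}(l)$ is at least $1/R'$ for $l\geq 0$ by Lemma~\ref{lem:m}(3), and $g_{\tau}(l)=r_{\tau}\,g_{\tau}(l+\kappa(\tau))$ shows that it is positive for all $l$.
\end{proof}

Let $\alpha\neq\beta$ be types, and let $S$ be a nonempty set of inner vertices at each of which both occur.  For integers $j$ and $j'$ define
\begin{equation}\label{eq:Y}
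Y_{S,\alpha,\beta,j,j'}(\mu)=\sum_{v\in S}(1/P_{v,\alpha})[j]\cdot P_{v,\beta}[j'] .
\end{equation}

\begin{prop}\label{prop:nonvanishing}
If $j$ and $j'$ are multiples of $n!$, then the zero set of $Y_{S,\alpha,\beta,j,j'}$ is thin.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:thin} it is enough to show that $Y=Y_{S,\alpha,\beta,j,j'}$ is not identically zero.  Choose $o$ with
$\kappa=n-\alpha_{o}\geq 1$.  The argument $\gamma_{u}\gamma_{\alpha}^{-t}$ in \eqref{eq:P} is of exact order $\eps^{\kappa(u)-\kappa t}$.  So Lemma~\ref{lem:steps}
provides positive numbers $g_{v}(l)$ such that
$$
P_{v,\alpha}(t)\longrightarrow r_{\alpha}^{t}\,g_{v}(\lfloor\kappa t\rfloor)\qquad(\kappa t\notin\Z).
$$
Since $r_{\alpha}^{-t}P_{v,\alpha}(t)$ is monotone in $t\in\R$, both $P_{v,\alpha}$ and its reciprocal stay bounded on $[0,1]$.  As $\kappa$ divides $j$,
dominated convergence gives, with either choice of sign,
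\begin{equation}\label{eq:sawtooth}
\big(P_{v,\alpha}^{\pm 1}\big)[j]\longrightarrow
\frac{r_{\alpha}^{\pm 1/\kappa}-1}{\pm\log r_{\alpha}-2\pi\ii j}\ \sum_{l=0}^{\kappa-1}\big(r_{\alpha}^{l/\kappa}g_{v}(l)\big)^{\pm 1}.
\end{equation}
The first factor is nonzero and independent of $v$, and the second is positive.  If also $\beta_{o}<n$, the same applies to $\beta$.  Then all the
terms of \eqref{eq:Y} tend to nonzero limits with a common argument, and $Y\neq 0$ for small $\eps$.  When $N\geq 3$ there is always a letter $o$
with $\alpha_{o}<n$ and $\beta_{o}<n$.

There remains the case in which there are two letters $o$ and $o'$, and $\beta$ is the type of $\tau=o^{n}$.  By \eqref{eq:P},
$P_{v,\beta}(t)=\sum_{u}r_{u}^{-1}\gamma_{u}^{a_{\beta}}P_{\tau}(t+\log\gamma_{u}/T_{\beta})$, summed over the addresses $u\tau^{\infty}$ of $v$.  Put
$z=a_{\beta}+2\pi\ii j'/T_{\beta}$.  Then $\gamma_{o}^{z}=r_{o}$, because $n$ divides $j'$.  So $r_{u}^{-1}\gamma_{u}^{z}=\xi^{\kappa(u)}$ with
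$\xi=r_{o'}^{-1}\gamma_{o'}^{z}$, and
$$
Y=P_{\tau}[j']\cdot\sum_{v\in S}\sum_{u}\xi^{\kappa(u)}\,(1/P_{v,\alpha})[j].
$$
We have $a_{\beta}\rightarrow 1$, so $\xi\rightarrow 0$.  After division by the lowest power of $\xi$ that occurs, the second factor has a nonzero limit
by \eqref{eq:sawtooth}.  The computation \eqref{eq:sawtooth}, applied to $P_{\tau}$ with $o'$ in the role of $o$, shows that the first factor is not
identically zero either.  By Proposition~\ref{prop:thin} both have thin zero sets, so their product is not identically zero.
\end{proof}

\section{The natural boundary}\label{sec:boundary}

\begin{lem}\label{lem:independent}
The exponents $a_{\alpha}$ of the distinct types are linearly independent functions on $\Omega$.
\end{lem}

\begin{proof}
In the variables $y_{i}=\log\mu_{i}$ we have $a_{\alpha}=\log r_{\alpha}/(\log r_{\alpha}+\alpha\cdot y)$.  Distinct types are not proportional, as their
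entries have the same sum $n$.  So these rational functions of $y\in\C^{N}$ have distinct polar hyperplanes, and they are linearly independent.
It now suffices to show that a polynomial which vanishes at $y=\log\mu$ for all $\mu\in\Omega$ is zero.  The vanishing persists under analytic
continuation in the complement of the $N$ distinct hyperplanes $\mu_{i}=0$ in the complex affine space $\sum_{i}\mu_{i}=1$.  A loop around one of
them alone adds $2\pi\ii$ to one coordinate of $y$.  So the polynomial vanishes on a translate of $2\pi\ii\Z^{N}$, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:boundary}]
Let $X$ be the set of weights for which one of the following fails.
\begin{enumerate}
\item[(i)] The differences $a_{\alpha}-a_{\beta}$, for ordered pairs of types $\alpha\neq\beta$, are pairwise distinct.  In particular they are nonzero.
\item[(ii)] The ratios $T_{\alpha}/T_{\beta}$, for $\alpha\neq\beta$, are irrational.
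\item[(iii)] All the numbers \eqref{eq:Y} with $j,j'\in n!\,\Z$ are nonzero.
\end{enumerate}
Since $T_{\alpha}=-\log r_{\alpha}/a_{\alpha}$, a failure of (i) or (ii) is one of countably many nontrivial linear relations among the exponents.  By
Lemma~\ref{lem:independent} each of these defines the zero set of a nonzero real-analytic function, which is thin.  Together with
Proposition~\ref{prop:nonvanishing}, this shows that $X$ is a countable union of thin sets.  So it is meagre, of measure zero, and countable if $N=2$.

Let $\mu\notin X$ and $b=b(\mu)$.  By (i), each inner vertex $v$ has a unique type $\alpha(v)$ of largest exponent, and $b=a_{\alpha}-a_{\beta}$ for a
unique pair $(\alpha,\beta)$.  The set $S$ of inner vertices with $\alpha(v)=\alpha$ and $\beta\in\mathcal{T}(v)$ is nonempty.  Taking logarithms in
Theorem~\ref{mthm:forest}(3), we find $\eta>0$ such that
$$
\log\Psi(x)=\sum_{v\in V^{\circ}}\Big(a_{v}\log x+\log P_{v,\alpha(v)}\Big(\frac{\log x}{T_{\alpha(v)}}\Big)\Big)+x^{-b}H(\log x)+O(x^{-b-\eta}),
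$$
where
$$
H(t)=\sum_{v\in S}\frac{P_{v,\beta}(t/T_{\beta})}{P_{v,\alpha}(t/T_{\alpha})}.
$$
Let $\mathcal{L}(z)=\int_{0}^{\infty}e^{-zt}H(t)\,dt$, which is holomorphic for $\re z>0$ because $H$ is bounded.  By \eqref{eq:periodic}, the difference
$\Xi(s)-\mathcal{L}(s+b)$ is meromorphic for $\re s>-b-\eta$.  Hence $\Xi$, and with it $\zeta_{\mu}$, is meromorphic for $\re s>-b$.  It remains to
show that $\mathcal{L}$ does not continue meromorphically across any part of the imaginary axis.

Let $\xi=2\pi(j/T_{\alpha}+j'/T_{\beta})$.  By (ii), $\xi$ determines the integers $j$ and $j'$.  We claim that
$$
\lim_{\sigma\rightarrow 0^{+}}\sigma\,\mathcal{L}(\sigma+\ii\xi)=Y_{S,\alpha,\beta,j,j'}(\mu).
$$
This is immediate when the $P_{v,\beta}$ and $1/P_{v,\alpha}$ are replaced by trigonometric polynomials, and it follows in general by uniform
approximation, since $|\sigma\mathcal{L}(\sigma+\ii\xi)|\leq\sup|H|$.  By (iii), $\mathcal{L}$ is therefore unbounded near $\ii\xi$ whenever
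$j,j'\in n!\,\Z$.  By (ii), these points are dense in the imaginary axis.  A meromorphic function on a disc is locally bounded outside a discrete
set, so $\mathcal{L}$ has no meromorphic continuation to a disc centred on the axis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If every inner vertex has a single type, then Theorem~\ref{mthm:meromorphic} applies to every $\mu$.  Otherwise Theorem~\ref{mthm:boundary} applies,
and we need only check that the lattice weights are dense.  For $y\in(0,\infty)^{N}$ there is a unique $t>0$ such that the numbers
$\mu_{i}=r_{i}^{-1}e^{-ty_{i}}$ have sum $1$.  The map $y\mapsto\mu$ is continuous and onto $\Omega$, and it sends rational vectors to lattice weights.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Bernoulli measures on the interval}

Let $K=[0,1]$ with $F_{1}(y)=y/2$ and $F_{2}(y)=(y+1)/2$, and let $\E(f)=\int_{0}^{1}f'(y)^{2}dy$, so that $r_{1}=r_{2}=1/2$.  The $\lambda_{j}$ are the
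squared frequencies of a string with fixed ends whose mass is distributed by the Bernoulli measure $\mu$.  The only inner vertex is $1/2$, with
the addresses $12^{\infty}$ and $21^{\infty}$.  By Theorem~\ref{mthm:boundary}, for all but countably many $\mu_{1}\in(0,1)$ the line
$$
\re s=-\left|\frac{\log 2}{\log(2/\mu_{1})}-\frac{\log 2}{\log(2/\mu_{2})}\right|
$$
is a natural boundary.  By Theorem~\ref{mthm:meromorphic}, $\zeta_{\mu}$ is meromorphic in $\C$ when $\log(2/\mu_{1})/\log(2/\mu_{2})$ is rational, for
instance when $\mu_{1}=\sqrt3-1$.  For Lebesgue measure that theorem gives $\zeta_{\mu}(0)=-1/2$, as it must, since then
$\zeta_{\mu}(s)=\pi^{-2s}\zeta(2s)$ with $\zeta$ the Riemann zeta function.

\subsection{Two other structures on the interval}\label{subsec:other-intervals}

Replace the second map by $F_{2}(y)=1-y/2$.  The addresses of $1/2$ become $121^{\infty}$ and $221^{\infty}$, which have the same type.  So $\zeta_{\mu}$
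is now meromorphic in $\C$ for all weights, with $\zeta_{\mu}(0)=-\log 2/\log(2/\mu_{1})$.  The numbers $r_{i}$ and $\mu_{i}$ are those of the previous
example, so they alone do not decide the question.

Next cut the interval at $1/3$ with increasing affine maps, so that $r=(1/3,2/3)$, and take $\mu=r$.  The periods $\log 9$ and $\log(9/4)$ are
incommensurable, but $\mu$ is Lebesgue measure and $\zeta_{\mu}$ is meromorphic.  Thus the hypothesis of Theorem~\ref{mthm:meromorphic} is not
necessary, and the set $X$ cannot in general be reduced to the commensurable weights.

\subsection{The Sierpi\'nski gasket}\label{subsec:gasket}

For the gasket with its standard energy, $N=3$ and $r_{i}=3/5$.  The inner vertices are the three midpoints, with addresses $ij^{\infty}$ and
$ji^{\infty}$ for $i\neq j$.  So for almost every $\mu$ the natural boundary is $\re s=-b(\mu)$, where
$$
b(\mu)=\min_{i\neq j}|a_{i}-a_{j}|,\qquad a_{i}=\frac{\log(5/3)}{\log(5/(3\mu_{i}))}.
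$$
Among three numbers in $(0,1)$, two differ by less than $1/2$.  Hence $b(\mu)<1/2$, and $s=-1/2$ lies beyond the boundary.  As $\mu$ tends to the
uniform measure, the boundary moves to the imaginary axis.  The uniform measure itself is a lattice case, for which
Theorem~\ref{mthm:meromorphic} recovers the continuation to $\C$ of \cite{DGV08} and gives
$$
\zeta_{\mu}(0)=-\frac{3}{2}\cdot\frac{\log(5/3)}{\log 5}.
$$

\end{document}
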